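\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,natbib,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Adaptive Design for Linked Gaussian Process Emulation\\ of Feed-back Coupled Systems of Computer Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linked Gaussian process emulation gives each model of a computer system its own emulator. The inputs that a model receives inside the system are not known in advance, and under feed-back they are the solution of an expensive coupled problem. We show that this lack of knowledge costs very little. Our design solves only the emulated system, runs the model with the largest predictive variance, and occasionally makes a random audit run. For arbitrary kernels, its expected cost is bounded with absolute constants by the Kolmogorov widths of the true inputs, plus a term that does not depend on the tolerance. Feed-forward, feed-back and time-stepping systems are covered, and no contraction is assumed. Lower bounds show that both terms are needed. With Mat\'ern kernels of smoothness $\nu$, tolerance $\eps$ costs $O(\eps^{-p/\nu})$ runs, where $p$ is the dimension of the set of equilibria or of the attractor rather than the number of coupling variables. The design recovers folds and unstable equilibria, and its cost on chaotic systems does not grow with the time horizon.
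\end{abstract}

\section{Introduction}\label{sec:intro}

Many large simulations are assembled from separate computer models that exchange data. An aerodynamic solver and a structural solver must agree on the shape of a wing, and the atmosphere and ocean of a climate model exchange fluxes at every time step. A single evaluation of such a system calls each model many times, so uncertainty quantification has to rely on surrogates.

Linked emulation builds a Gaussian stochastic process (GaSP) emulator for each model and connects the emulators as the models are connected \citep{kyz,marque,sanson}. \citet{ming} extend its closed form moments to Mat\'ern kernels and to multi-layered feed-forward systems. They also identify the central difficulty of design. Independent designs waste runs on inputs that the system never produces, whereas runs of the whole system waste effort on models that are already well emulated. Their remedy, which builds on \citet{sanson}, runs one model at a time at an input predicted by the other emulators, and is supported by a numerical example. They treat feed-back by removing weak couplings, and they close by asking how to emulate more complex feed-back coupled systems, such as climate models.

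Several adaptive surrogates for coupled systems perform well in practice \citep{chaudhuri,dubreuil,berthelin,jakeman}, but the theory is limited. \citet{abboud} control the spread of coupled GaSP emulators under a uniform contraction, in terms of fill distances in the full input space of each model. \citet{yuan} bound the error of a predicted equilibrium by the local error of the surrogate, and \citet{luneau} estimate the error of fixed-point iterations with surrogates that are updated on the fly. \citet{li} bound the regret of optimizing a feed-forward network from whole-system runs, at rates set by the largest input dimension of a layer. None of these results says how many runs a coupled system requires. The obstacle is a circularity: good training inputs can be located only with accurate emulators, and accurate emulators need good training inputs.

In this study we resolve that circularity. Suppose that a run of model $v$ costs $c_v$, and let $N_v(\eps)$ be the dimension needed to approximate its kernel to accuracy $\eps$ on the inputs that it receives in the true system. Even a designer who is told these inputs needs $N_v(\eps)$ runs to bring the predictive standard deviation on them down to $\eps$. Our design is told nothing about them and never solves the true system, yet
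\[
\E[\text{total cost}]\le 14\sum_v c_v\sum_{l\ge0}N_v(2^l\eps/16)+14\,K^2B^2\max_v c_v .
\]
Here $K$ is a condition number of the coupling and $B$ is the native space norm of the models. The design uses neither constant. Each model is charged only for its own complexity, and the additive price of the coupling stays fixed as $\eps\to0$.

The proof joins three known ideas. Maximum variance designs on a known set are controlled by Kolmogorov widths \citep{binev,devore,santin}, and \citet{binev} also allow perturbations of a fixed size. We use a log-determinant form of this argument, familiar from kernel bandits \citep{srinivas,huang}. Next, each interpolation step releases part of a finite norm budget, as in Newton bases \citep{muller} and the analysis of Broyden's method \citep{broyden}. Finally, random audits resemble label efficient prediction \citep{cesa}. Our contribution is to show that the norm budget pays for all the runs that are misplaced by the coupling, even though each misplacement can be much larger than the current predictive standard deviation.

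The paper is arranged as follows. Section~\ref{sec:review} reviews GaSP emulators and describes the systems considered. Section~\ref{sec:design} presents the design, its cost and the lower bounds. Section~\ref{sec:systems} applies the results to internal loops and to time-stepping systems, and Section~\ref{sec:prior} treats models drawn from the prior. Limitations are discussed in Section~\ref{sec:discussion}, and Section~\ref{sec:conclusion} concludes. The appendices contain the proofs.

\section{Review of GaSP Emulators and Linked Systems}\label{sec:review}

\subsection{GaSP Emulators for Individual Computer Models}

Consider deterministic computer models $f_v:\Omega_v\to U_v$ for $v=1,\dots,m$. Each $U_v$ is a nonzero real Hilbert space, so an output may be a scalar, a vector or a field. A run of $f_v$ costs $c_v>0$, and $c_*=\max_v c_v$.

The emulator of $f_v$ has a known trend $\mu_v$ and a fixed positive semidefinite kernel $k_v$. The kernel includes the process variance and is shared by all outputs of the model, as in \citet{gu}. Let $H_v$ be its native (reproducing kernel Hilbert) space, and write $\phi_v(w)=k_v(\cdot,w)$. Let $\Pi_v$ be the orthogonal projection onto the span of the $\phi_v(w)$ over the inputs $w$ run so far. The predictive mean is denoted by $\widehat f_v$, and the predictive standard deviation is
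\[
\sigma_v(w)=\|(I-\Pi_v)\phi_v(w)\| .
\]

For a nonempty subset $F$ of a Hilbert space, define
\begin{equation}\label{eq:width}
N_F(\delta)=\min\Big\{\dim V:\ \sup_{\psi\in F}\dist(\psi,V)\le\delta\Big\},\qquad
W_F(\eps)=\sum_{l\ge0}N_F(2^l\eps/16),
\end{equation}
where $V$ ranges over linear subspaces. The function $N_F$ is the inverse of the sequence of Kolmogorov widths of $F$. Any design with $\sigma_v\le\delta$ on a set $S$ has at least $N_{\phi_v(S)}(\delta)$ points. If $F$ is bounded, only $O(\log(1/\eps))$ terms of $W_F(\eps)$ are nonzero. If moreover $N_F(\delta)\asymp\delta^{-a}$ as $\delta\to0$, with $a>0$, then $W_F(\eps)\asymp N_F(\eps)$.

\subsection{Systems of Computer Models}

A \emph{request} $x$ specifies a task for the system, such as a value of the global input. It comes with a finite set $I_x$ of \emph{calls}, and call $i$ invokes model $v(i)$. A \emph{state} $z=(w_i,u_i)_{i\in I_x}$ lists an input and an output for every call. The wiring of the system is a known set $Z_x$ of admissible states. We drop the index $v(i)$ when it is clear. The residuals of a state are
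\[
r_i(z)=\|u_i-f(w_i)\|,\qquad i\in I_x .
\]
A \emph{true solution} is an admissible state whose residuals all vanish. An \emph{emulated solution} is an admissible state with $u_i=\widehat f(w_i)$ for all $i$.

In a static system each model is called once, at an input $w_v=a_v(x,u_1,\dots,u_m)$ given by a known map. If the dependencies are acyclic, the emulated solution propagates predictive means through the layers, which is how \citet{ming} locate their training inputs. Otherwise it is a fixed point of the linked emulators. In a time-stepping system each model is called once per step.

\section{An Adaptive Design with Audit Runs}\label{sec:design}

We work under three assumptions.

\begin{assumption}\label{a1}
$f_v=\mu_v+T_v\phi_v$ with Hilbert--Schmidt operators $T_v:H_v\to U_v$. We call $B=(\sum_v\|T_v\|_{\rm HS}^2)^{1/2}$ the norm of the models.
\end{assumption}

Thus $B^2$ is the sum of the squared native space norms of all output coordinates, after the trends are removed. The predictive mean is $\widehat f_v=\mu_v+T_v\Pi_v\phi_v$, and hence
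\begin{equation}\label{eq:cert}
\|f_v(w)-\widehat f_v(w)\|\le\|T_v\|_{\rm HS}\,\sigma_v(w).
\end{equation}

\begin{assumption}\label{a2}
Almost surely, every emulated system met by the design has a solution.
\end{assumption}

This is automatic for explicit computations, and for loops it follows from Brouwer's theorem (Section~\ref{sec:loops}). The solution need not be unique.

\begin{assumption}\label{a3}
There are nonempty sets $S_v\subseteq\Omega_v$, a constant $K$, and known probability vectors $(\pi_{ij})_{j\in I_x}$ such that, for every request $x$, state $z\in Z_x$ and call $i$,
\begin{equation}\label{eq:stab}
\dist\big(\phi(w_i),\phi(S_{v(i)})\big)^2\le K^2\sum_{j\in I_x}\pi_{ij}\,r_j(z)^2 .
\end{equation}
\end{assumption}

One should think of $S_v$ as the set of inputs of $f_v$ in the true solutions. Condition \eqref{eq:stab} then says that a nearly consistent state has nearly true inputs. It concerns only the true system and places no condition on the emulators. For static systems we take $\pi_{ij}=1/m$. We write $N_v$ and $W_v$ for the quantities \eqref{eq:width} with $F=\phi_v(S_v)$.

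Algorithm~\ref{alg} gives the design. The emulators start from any available runs, possibly none, and are carried from one request to the next. Running a model only when its surrogate is too uncertain is a familiar strategy \citep{pope,dubreuil}. The additional ingredient is Line~\ref{line:audit}.

\begin{algorithm}[htbp]
\caption{Answering a request $x$ with tolerance $\eps$}\label{alg}
\begin{algorithmic}[1]
\LOOP
\STATE Compute any emulated solution $z$ for $x$, and find a call $i$ that maximizes $\sigma(w_i)$.
\STATE If $\sigma(w_i)\le\eps$, return $z$.
\STATE\label{line:audit} \emph{Audit run:} with probability $c_{v(i)}/c_*$, draw a call $j$ from $(\pi_{ij})_j$ and run $f_{v(j)}$ at $w_j$.
\STATE\label{line:primary} \emph{Primary run:} run $f_{v(i)}$ at $w_i$. Update the emulators with the new runs.
\ENDLOOP
\end{algorithmic}
\end{algorithm}

To build an emulator over a whole set $X$ of requests, one applies Lines~\ref{line:audit}--\ref{line:primary} to any emulated solution, for any $x\in X$, that violates the tolerance, until none remains. We call this the \emph{offline version}.

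\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{a1}--\ref{a3} hold, and let $\eps>0$. For every finite or infinite sequence of requests, which may depend on the models and on the past, the total cost of all runs made by Algorithm~\ref{alg} satisfies
\begin{equation}\label{eq:main}
\E[\mathrm{cost}]\le14\sum_{v=1}^m c_vW_v(\eps)+14\,c_*K^2B^2 .
\end{equation}
The same bound holds for the offline version. Every returned state has all residuals at most $B\eps$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

When the bound is finite, only finitely many runs are made almost surely, so every request is answered and the offline version terminates. The numbers of inputs, outputs, calls and requests enter \eqref{eq:main} only through $W_v$, $K$ and $B$.

We next compare the design with all other methods. Call the system \emph{well posed} on $X$ if each $x\in X$ has a true solution $(w_i^*(x),u_i^*(x))_i$ and \eqref{eq:stab} holds with the point $\phi(w_i^*(x))$ in place of the set $\phi(S_{v(i)})$. We then take $S_v$ to be the set of inputs of $f_v$ in these solutions. Call a method \emph{reliable} if, for all models of norm at most $2B$ and all values of its random choices, the states it returns are admissible and have residuals at most $2B\eps$. Algorithm~\ref{alg} is reliable by \eqref{eq:cert}. A reliable method may be adaptive, and may be tailored to the particular models $f_v$ and to $X$.

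\begin{theorem}\label{thm:lower}
Suppose that Assumption~\ref{a1} holds with $B>0$ and that the system is well posed on $X$. Let a reliable method answer all requests in $X$ using $n_v$ runs of $f_v$.
\begin{enumerate}
\item[(a)] For every $v$, $\ n_v\ge N_v\big(2(1+KB)\eps\big)$.
\item[(b)] Suppose also that $\Omega_v=\R^{d_v}$, that $\phi_v$ is continuously differentiable, that $S_v$ is bounded, and that $|w_i-w_i^*(x)|\le K_0\max_jr_j(z)$ at all calls of $f_v$ in all admissible states. Then $n_v\ge N_v(3\eps)-C$ for $\eps\le1$, where $C$ depends neither on $\eps$ nor on the method.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

The lower bound holds for each individual system and each set of requests. For any bounded kernels, the first term of \eqref{eq:main} matches it up to a constant factor in the tolerance and a logarithmic factor in the cost. If $N_v(\delta)\asymp\delta^{-a_v}$ with $a_v>0$, the two bounds have the same order. If $N_v(\delta)\sim C_v\delta^{-a_v}$ and (b) applies, their limiting ratio is bounded in terms of the exponents alone, however strong the coupling is.

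The second term of \eqref{eq:main} is also needed, already for a linear loop. The example is in the spirit of lower bounds for linear solvers \citep{nem}.

\begin{proposition}\label{prop:additive}
For every $d\ge8$ there is a random feed-back loop with one model and one request that satisfies Assumptions~\ref{a1}--\ref{a3} with $K=1$ and $B^2=4d$, and has $N_1(\delta)\le1$ for $\delta<1$ and $N_1(\delta)=0$ for $\delta\ge1$, with the following property. Every method that makes at most $K^2B^2/32-1$ runs returns a residual of at least $1/2$ with probability at least $1/2$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

\subsection{A Synthetic Example}\label{sec:example}

Without audits, Theorem~\ref{thm:main} fails exponentially, even for a feed-forward system. Let $X$ be a maximal set of unit vectors in $\R^d$ with mutual distances at least $1$. A spherical cap of chordal radius $1$ has normalized measure at most $e^{-d/8}$ \citep[Lemma 2.2]{ball}, so $|X|\ge e^{d/8}$. Take unit costs, zero trends and $\eps=1/2$.

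The first model is $f_1(x)=x$ on $X$, with features $\phi_1(x)=x/4$. The second model is $f_2=0$. It receives the input $w=u_1-x$ and has features
\[
\phi_2(w)=\big(\max\{0,\,1-2|w+y|\}\big)_{y\in X}.
\]
Its true input is always $0$. Since $\phi_2(0)=0$ and $\|\phi_2(w)\|\le2|w|=2r_1$, the system is well posed with $K^2=8$. Moreover $B^2=16d$, $W_1(\eps)\le3d$ and $W_2(\eps)=0$. By Theorem~\ref{thm:main}, Algorithm~\ref{alg} answers all requests with $O(d)$ expected runs.

Now delete the audit runs and start without data. Since $\sigma_1\le1/4$, the first model is never run, and the emulated input of $f_2$ is always $-x$. The vectors $\phi_2(-x)$, $x\in X$, are orthonormal, so every request triggers a run and the cost is at least $e^{d/8}$. Weighting upstream variances by downstream sensitivity, as in \citet{sanson} and \citet{ming}, does not direct runs to $f_1$ either. Indeed $\widehat f_2=0$, so the variance contribution of the first layer is zero.

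\section{Feed-back Coupled Systems with Mat\'ern Kernels}\label{sec:systems}

In this section $\Omega_v=\R^{d_v}$ and Assumption~\ref{a1} holds. Each $k_v$ is an isotropic Mat\'ern kernel, or a product of one-dimensional Mat\'ern kernels, of non-integer smoothness $\nu_v>1$. This includes the usual choices $1.5$ and $2.5$. The feature maps are then bounded, Lipschitz and continuously differentiable. Let $M_S(h)$ be the least number of balls of radius $h$ that cover a bounded set $S$. The following estimate is standard in kernel approximation, and we prove it in the form that we need.

\begin{proposition}\label{prop:matern}
For such a kernel on $\R^d$ with smoothness $\nu$, there is a constant $C$ such that
\[
N_{\phi(S)}(Ch^\nu)\le\binom{d+\lfloor\nu\rfloor}{\lfloor\nu\rfloor}M_S(h)\qquad\text{for all }h>0 .
\]
In the isotropic case $C$ does not depend on $d$, and there is also $c>0$ such that $N_{\phi(S)}(ch^\nu)\ge M_S(h)/2$ for $h\le1$.
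\end{proposition}
\begin{proof}
See Appendix~\ref{app:systems}.
\end{proof}

\subsection{Systems with Internal Loops}\label{sec:loops}

Let $X\subset\R^p$ be compact, let $u=(u_1,\dots,u_m)\in\R^D$, and let $w_v=a_v(x,u)$. We assume that the maps $a_v$ are Lipschitz and $C^1$, and that the trends are bounded and $C^1$. The equilibria are the zeros of
\[
R(x,u)=u-\big(f_v(a_v(x,u))\big)_{v=1}^m .
\]
Let $L$ be a common Lipschitz constant of the maps $\phi_v\circ a_v$.

\begin{theorem}\label{thm:loops}
\begin{enumerate}
\item[(a)] Suppose that each $x\in X$ has an equilibrium $u^*(x)$ with $|u-u^*(x)|\le K_0|R(x,u)|$ for all $u$. Then Algorithm~\ref{alg} returns $u^*(x)$ to within $K_0B\eps$, and \eqref{eq:main} holds with $K^2=mL^2K_0^2$ and $S_v=\{a_v(x,u^*(x)):x\in X\}$. If the kernels are isotropic and $M_{S_v}(h)\asymp h^{-p_v}$ with $p_v>0$, the expected cost of answering all requests is of order
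\[
\sum_vc_v\,\eps^{-p_v/\nu_v},
\]
and no reliable method attains a smaller order.
\item[(b)] Suppose instead that the Jacobian of $R$ with respect to $(x,u)$ has rank $D$ on the set $\mathcal M$ of equilibria over a compact neighbourhood of $X$. Then the offline version has expected cost $O(\sum_vc_v\eps^{-p/\nu_v})$. When it stops, every emulated equilibrium $(x,u)$ with $x\in X$ lies within $O(\eps)$ of $\mathcal M$.
\item[(c)] In the setting of (b), let $\gamma$ be a continuous path in $\mathcal M$ over the interior of $X$. Suppose that it starts at a point $(x_0,u_0)$ at which $\partial_uR$ is invertible, and that $u_0$ is the only equilibrium for $x_0$. Then, for all small $\eps$, every point of $\gamma$ lies within $O(\eps)$ of an emulated equilibrium.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:systems}.
\end{proof}

Part (a) covers contractions, strongly monotone couplings and all feed-forward systems of Lipschitz models. By Proposition~\ref{prop:matern}, an independent design that achieves $\sigma_v\le\eps$ on a box needs at least of order $\eps^{-d_v/\nu_v}$ runs with an isotropic kernel. The adaptive design replaces the input dimension $d_v$ by the dimension $p_v$ of the inputs that actually occur.

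Parts (b) and (c) allow multiple equilibria and folds. If $R$ is $C^{p+1}$, Sard's theorem gives the rank condition for $R-b$ for almost every constant $b$. For a hysteresis curve, (c) says that the emulator traces the entire curve, through its tipping points and along the unstable branch that fixed-point iteration does not find.

\subsection{Time-Stepping Systems}

Let $Y$ be a convex subset of a Euclidean space, and consider
\[
y_{t+1}=G(y_t,u_{1,t},\dots,u_{m,t}),\qquad u_{v,t}=f_v(a_v(y_t)).
\]
The known map $G$ takes values in $Y$ and is $L_G$-Lipschitz in $(u_1,\dots,u_m)$. The maps $a_v$ are Lipschitz, and $L>0$ is again a Lipschitz constant of every $\phi_v\circ a_v$. Suppose that the true one-step map $\Phi$ is $\lambda$-Lipschitz with $\lambda\ge1$. Suppose also that it has a bounded attracting set $A\subseteq Y$, in the sense that for some integer $\ell\ge1$,
\begin{equation}\label{eq:attract}
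\Phi(A)\subseteq A,\qquad \dist(\Phi^\ell(y),A)\le\tfrac12\dist(y,A)\quad\text{for all }y\in Y .
\end{equation}
The motion on $A$ may be chaotic. A request consists of an initial state and a finite horizon. To audit a call at time $t\ge1$, draw a lag $\tau\in\{1,\dots,t\}$ with probability proportional to $\tau^{-2}$, and then a uniformly random call at time $t-\tau$. A call at time $0$ audits itself.

\begin{theorem}\label{thm:time}
Suppose that $M_A(h)=O(h^{-p})$ with $p>0$, and that all initial states lie within $\eps/(32L\lambda^\ell)$ of $A$. Then Algorithm~\ref{alg} has expected total cost $O(\sum_vc_v\eps^{-p/\nu_v})$, uniformly in the number of requests and in their horizons. Every returned trajectory stays within $O(\eps)$ of $A$ and satisfies
\[
|y_{t+1}-\Phi(y_t)|\le L_GB\eps\qquad\text{at every step.}
\]
If the kernels are isotropic and $M_{a_v(A)}(h)\asymp h^{-p}$ for all $v$, every reliable method needs a cost of this order even to answer the one-step requests from all points of $A$.
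\end{theorem}
\begin{proof}
See Appendix~\ref{app:systems}.
\end{proof}

A spin-up of $O(\log(1/\eps))$ true steps provides a suitable initial state. If $\Phi$ has the Lipschitz shadowing property near $A$, as it does for a hyperbolic attractor of a diffeomorphism \citep{pilyugin}, then for small $\eps$ each returned trajectory stays within $O(\eps)$ of some true trajectory over its whole length.

\section{Computer Models Drawn from the Prior}\label{sec:prior}

Sample paths of a Mat\'ern process do not satisfy Assumption~\ref{a1}. In finite dimensions, the first term of \eqref{eq:main} remains valid for them.

\begin{theorem}\label{thm:prior}
Let each $\Omega_v$ be a compact convex subset of a Euclidean space, let $\phi_v$ be $C^1$ on a neighbourhood of it, and let $\dim U_v\le D$. Let the coordinates of the $f_v-\mu_v$ be independent centred Gaussian processes with covariances $k_v$. Suppose that Assumption~\ref{a2} holds, and that requests and emulated solutions depend on the models only through the runs. Fix $v$, $K_0>0$ and $\alpha\in(0,1)$.

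There is a constant $C$, depending only on $\phi_v$, $\Omega_v$, $K_0$, $D$ and $\alpha$, such that for each $\eps\le1/2$ and $M\ge0$ the following holds with probability at least $1-\alpha$. If the realized system has a set $S_v$ with $W_v(\eps)\le M$ and
\[
\dist(w_i,S_v)^2\le K_0^2\sum_j\pi_{ij}r_j(z)^2
\]
at all calls of $f_v$ in all admissible states, then Algorithm~\ref{alg} makes at most $14M+C\log(1/\eps)$ primary runs of $f_v$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:prior}.
\end{proof}

In this setting each residual of a returned state has posterior mean square at most $D\eps^2$. The proof does not use the audits, but its constant $C$ can grow quickly with the dimension.

\section{Discussion}\label{sec:discussion}

We count runs of the computer models, not the work spent on the emulators. Solving an emulated system without contraction can be difficult, and the offline version requires a global search for violations of the tolerance. Exact solutions are not essential, however. It suffices that $\|u_j-\widehat f(w_j)\|\le\max\{\eps,\max_i\sigma(w_i)\}/(6K)$ for all $j$. The two constants in \eqref{eq:main} then become $28$ and $56$ (Appendix~\ref{app:main}), and the returned residuals grow by at most $\eps/(6K)$.

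The kernels are held fixed, and re-estimating their parameters during the design is not covered. The norm $B$ and the condition number $K$ can be large for high-dimensional or badly conditioned systems. Proposition~\ref{prop:additive} shows that the resulting term cannot be removed in general. We have not optimized the constants or tested the design numerically.

Our guarantees concern the linked predictive means and their residuals. They do not justify a Gaussian approximation of the full linked distribution, which can be multimodal near a fold. Theorem~\ref{thm:loops}(c) also makes no claim about equilibria that are disconnected from $(x_0,u_0)$, and these may be missed.

\section{Conclusion}\label{sec:conclusion}

A stable coupled system can be emulated at essentially the cost that would be needed if its internal inputs were known beforehand. A maximum variance design achieves this for arbitrary kernels and wirings once random audits are added, and it allocates effort to each model according to its own cost and complexity. With Mat\'ern kernels, the exponent of the cost is set by the dimension of the equilibria or of the attractor. Extending the result to estimated kernel parameters and to stochastic simulators are natural next steps.

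\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

We use the Eckart--Young theorem in the following form. If the Gram matrix of $\psi_1,\dots,\psi_n$ has eigenvalues $\lambda_1\ge\dots\ge\lambda_n$, then for every subspace $V$,
\begin{equation}\label{eq:ey}
\sum_{k>\dim V}\lambda_k\le\sum_{t=1}^n\dist(\psi_t,V)^2 .
\end{equation}

\begin{lemma}\label{lem:volume}
Let $F$ be a nonempty subset of a Hilbert space. Let $g_1,\dots,g_n$ be vectors with $\dist(g_t,\operatorname{span}\{g_1,\dots,g_{t-1}\})\ge s_t\ge\eps$ for all $t$. Then
\[
n\le7W_F(\eps)+7\sum_{t=1}^n\frac{\dist(g_t,F)^2}{s_t^2}.
\]
\end{lemma}

\begin{proof}
Assume that $W_F(\eps)<\infty$, and choose any $\psi_t\in F$. Let $\Gamma$, $\Psi$ and $\Delta$ be the Gram matrices of the vectors $g_t/s_t$, $\psi_t/s_t$ and $(g_t-\psi_t)/s_t$. Gram--Schmidt orthogonalization gives $\det\Gamma\ge1$. Also $\Gamma\preceq2\Psi+2\Delta$, so $2\Gamma\preceq I+4\Psi+4\Delta$. By concavity of $\log\det$,
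\begin{equation}\label{eq:det}
n\log2\le\log\det(I+4\Psi+4\Delta)\le\log\det(I+4\Psi)+4\tr\Delta .
\end{equation}

Let $x_1\ge\dots\ge x_n$ be the eigenvalues of $4\Psi$, and put $n_l=N_F(2^l\eps/16)$. By \eqref{eq:ey} and $s_t\ge\eps$, we have $\sum_{k>n_l}x_k\le4^ln/64$. Therefore
\[
\sum_k\min\{x_k,1\}\le n_0+\frac n{64},\qquad
\#\{k:x_k>16^l\}\le n_l+\frac{4^{-l}n}{64}\quad(l\ge0).
\]
Every $x\ge0$ satisfies $\log(1+x)\le\min\{x,1\}+(\log16)\,\#\{l\ge0:x>16^l\}$. Summing over the eigenvalues gives
\[
\log\det(I+4\Psi)\le n_0+\frac n{64}+(\log16)\Big(W_F(\eps)+\frac n{48}\Big)\le3.78\,W_F(\eps)+0.074\,n .
\]
Together with \eqref{eq:det}, this yields $0.619\,n\le3.78\,W_F(\eps)+4\tr\Delta$. Take the infimum over the $\psi_t$.
\end{proof}

A \emph{step} is one execution of Lines~\ref{line:audit}--\ref{line:primary}. Number the steps $t=1,2,\dots$ across all requests. At step $t$, let $z_t$ be the emulated solution, $i_t$ the selected call, $v_t=v(i_t)$ and $q_t=c_{v_t}/c_*$. Let $s_t>\eps$ be the largest predictive standard deviation among the calls of $z_t$. Using the emulators at the start of the step, define
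\begin{equation}\label{eq:e}
e_{t,j}=\frac{\|f(w_j)-\widehat f(w_j)\|}{\sigma(w_j)},\qquad
\bar e_t^{\,2}=\sum_j\pi_{i_tj}\,e_{t,j}^2 .
\end{equation}
If $\sigma(w_j)=0$, the numerator vanishes and we set $e_{t,j}=0$. If step $t$ does not occur, we set $q_t=\bar e_t=0$.

\paragraph{Bounding the primary runs.}
Since $z_t$ is an emulated solution, $r_j(z_t)=e_{t,j}\sigma(w_j)\le e_{t,j}s_t$. Assumption~\ref{a3} then gives
\begin{equation}\label{eq:mis}
\dist\big(\phi(w_{i_t}),\phi(S_{v_t})\big)^2\le K^2s_t^2\,\bar e_t^{\,2}.
\end{equation}
Fix $v$, and consider the features of its primary runs among the first $T$ steps. Let $n_v(T)$ be their number. The feature added at step $t$ has distance $s_t$ from the span of all features of that model run before the step. Its distance from the span of the earlier primary features is therefore at least $s_t$. Lemma~\ref{lem:volume} and \eqref{eq:mis} give
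\[
n_v(T)\le7W_v(\eps)+7K^2\sum_{t\le T:\,v_t=v}\bar e_t^{\,2}.
\]
Multiply by $c_v$, sum over $v$, and use $c_{v_t}=c_*q_t$:
\begin{equation}\label{eq:primary}
\sum_vc_vn_v(T)\le7\sum_vc_vW_v(\eps)+7c_*K^2\sum_{t\le T}q_t\bar e_t^{\,2}.
\end{equation}

\paragraph{The norm budget.}
Let $\mathcal E_t=\sum_v\|T_v(I-\Pi_v)\|_{\rm HS}^2$ at the start of step $t$. This sequence is nonincreasing and lies in $[0,B^2]$. Suppose that call $j$ is audited and that $\sigma(w_j)>0$. The audit adds the unit vector $\xi=(I-\Pi_{v(j)})\phi(w_j)/\sigma(w_j)$, which is orthogonal to the range of $\Pi_{v(j)}$, to that range. It therefore lowers $\mathcal E_t$ by $\|T_{v(j)}\xi\|^2=e_{t,j}^2$. The primary run can only lower it further.

Condition on everything up to the choice of $z_t$ and $i_t$. Call $j$ is audited with probability $q_t\pi_{i_tj}$, so the conditional expectation of $\mathcal E_t-\mathcal E_{t+1}$ is at least $q_t\bar e_t^{\,2}$. Telescoping gives
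\begin{equation}\label{eq:budget}
\E\sum_{t\le T}q_t\bar e_t^{\,2}\le B^2 .
\end{equation}

\paragraph{Conclusion.}
The conditional expected cost of the audit at step $t$ is at most $q_tc_*=c_{v_t}$, the cost of the primary run. The expected total cost of the first $T$ steps is thus at most twice the expectation of \eqref{eq:primary}. Insert \eqref{eq:budget} and let $T\to\infty$ by monotone convergence to obtain \eqref{eq:main}. The argument does not depend on how the requests and the emulated solutions are chosen, so it covers the offline version. The bound on the residuals is \eqref{eq:cert}. \qed

For the inexact solutions of Section~\ref{sec:discussion}, we have $r_j(z_t)\le(e_{t,j}+1/(6K))s_t$. The right-hand side of \eqref{eq:mis} becomes $s_t^2(2K^2\bar e_t^{\,2}+1/18)$. Since $7/18<1/2$, the extra term can be absorbed, which gives $n_v(T)\le14W_v(\eps)+28K^2\sum_{t\le T:\,v_t=v}\bar e_t^{\,2}$. The rest of the proof is unchanged.

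\section{Proofs of Theorem~\ref{thm:lower} and Proposition~\ref{prop:additive}}\label{app:lower}

\begin{lemma}\label{lem:compact}
Let $\phi$ be a Hilbert space valued $C^1$ map on a neighbourhood of a compact convex set $\Omega\subset\R^d$. For every $\eta>0$ there is a finite-dimensional subspace $V$ such that $\dist(\phi(w)-\phi(w'),V)\le\eta|w-w'|$ for all $w,w'\in\Omega$.
\end{lemma}
\begin{proof}
The set $\{\phi'(w)y:w\in\Omega,\ |y|\le1\}$ is compact. Let $V$ be the span of a finite $\eta$-net of it, and integrate $\phi'$ along the segment from $w'$ to $w$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Fix the random choices of the method and run it on the models $f$. We may assume that $n_v<\infty$. Let $\Pi_v$ and $\sigma_v$ refer to all $n_v$ runs of $f_v$. Consider a returned state $z$ and a call $i$ of $f_v$ with $\sigma_v(w_i)>0$. Put $\xi=(I-\Pi_v)\phi_v(w_i)/\sigma_v(w_i)$, choose a unit vector $y\in U_v$, and replace $f_v$ by
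\[
f_v^\pm(w)=f_v(w)\pm B\langle\xi,\phi_v(w)\rangle\,y .
\]
Both modified systems have norm at most $2B$ and agree with $f$ at every run. The method therefore returns $z$ for both. Reliability gives $\|u_i-f_v^\pm(w_i)\|\le2B\eps$, while $\|f_v^+(w_i)-f_v^-(w_i)\|=2B\sigma_v(w_i)$. Hence $\sigma_v(w_i)\le2\eps$ at all calls of $f_v$ in all returned states.

Reliability for $f$ itself and well-posedness give $\|\phi_v(w_i)-\phi_v(w_i^*(x))\|\le2KB\eps$. The range of $\Pi_v$, whose dimension is at most $n_v$, thus approximates all of $\phi_v(S_v)$ within $2(1+KB)\eps$. This proves (a).

In (b), we have $|w_i-w_i^*(x)|\le2K_0B\eps$, so these inputs lie in a ball that does not depend on $\eps\le1$. Apply Lemma~\ref{lem:compact} on that ball, with $\eta$ such that $2K_0B\eta\le1$. The sum of $V$ and the range of $\Pi_v$ approximates $\phi_v(S_v)$ within $3\eps$. Hence $n_v+\dim V\ge N_v(3\eps)$. \qed

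\subsection{Proof of Proposition~\ref{prop:additive}}

Take $\phi(w)=w$ on $\R^d$, the wiring $w=u$, and $f(w)=b+2Qw$. The trend $b$ is a fixed unit vector and $Q$ is a Haar distributed orthogonal matrix. Then $B^2=4d$ and $\|(I-2Q)^{-1}\|\le1$. There is a unique solution $u^*$, with $|u^*|\le1$ and $|u-u^*|\le|u-f(u)|$. This gives $K=1$ and the stated values of $N_1$.

By linearity we may assume that a method runs $f$ at orthonormal vectors $g_1,g_2,\dots$. Given the past, $y_k=Qg_k$ is uniform on the unit sphere of the orthogonal complement of $y_1,\dots,y_{k-1}$.

After $k$ runs, the emulated equation is $A_ku=b$, where $A_0=I$ and $A_k=A_{k-1}-2y_kg_k^\top$. If $A_{k-1}$ is invertible, then $\det A_k=(1-2g_k^\top A_{k-1}^{-1}y_k)\det A_{k-1}$. For $k<d$, the vector $y_k$ is uniform on a sphere of positive dimension, so this determinant is almost surely nonzero. Finally $A_d=I-2Q$ is invertible. Thus Assumption~\ref{a2} holds.

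Now let a method make at most $n=\lfloor d/8\rfloor-1$ runs and return $u$. Count $u$ as a further run, and add runs if necessary to obtain $n+1$ orthonormal inputs. Then $Qu$ lies in the span of $y_1,\dots,y_{n+1}$, which is a uniformly distributed subspace. The length $\beta$ of the projection of $b$ onto it satisfies $\E\beta^2=(n+1)/d\le1/8$. So $\beta\le1/2$ with probability at least $1/2$. On this event, with $a=|u|$,
\[
|b+2Qu|^2\ge1-2a+4a^2=(a+\tfrac12)^2+3(a-\tfrac12)^2 .
\]
It follows that $|f(u)-u|\ge|b+2Qu|-a\ge1/2$. \qed

\section{Proofs for Section~\ref{sec:systems}}\label{app:systems}

\subsection{Proof of Proposition~\ref{prop:matern}}

The widths depend only on the kernel, so we may use the spectral features $\phi(w)=\kappa e^{\mathrm i\omega\cdot w}$. These lie in complex $L^2$, regarded as a real Hilbert space. Here $\kappa^2$ is the process variance and $\omega$ follows the spectral distribution. In the isotropic case, each projection of $\omega$ is a scaled Student variable with $2\nu$ degrees of freedom. In the product case, each coordinate is. In both cases there is a constant $C_0$ such that
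\[
\mathbb P(|\omega\cdot y|>s)\le(C_0|y|/s)^{2\nu}\qquad(s>0),
\]
and $C_0$ does not depend on $d$ in the isotropic case. In particular $\E|\omega|^2<\infty$, so $\phi$ is Lipschitz and $C^1$.

Let $k=\lfloor\nu\rfloor$. The Taylor polynomial of degree $k$ of $y\mapsto\phi(w_0+y)$ takes values in the real span of the functions $(\mathrm i\omega)^\alpha e^{\mathrm i\omega\cdot w_0}$ with $|\alpha|\le k$. This subspace of $L^2$ has dimension at most $\binom{d+k}{k}$. The remainder has modulus at most $2\kappa\min\{|\omega\cdot y|^k,|\omega\cdot y|^{k+1}\}$. Its squared norm is therefore at most
\[
4\kappa^2(C_0|y|)^{2\nu}\Big(\int_0^1(2k+2)s^{2k+1-2\nu}\,ds+\int_1^\infty2k\,s^{2k-1-2\nu}\,ds\Big).
\]
Both integrals are finite because $k<\nu<k+1$. Adding the subspaces for the centres $w_0$ of a cover of $S$ proves the upper bound.

For the lower bound, take a maximal subset of $S$ with mutual distances greater than $h$. It has $n\ge M_S(h)$ points. For an isotropic Mat\'ern kernel and $h\le1$, the kernel matrix of such points has smallest eigenvalue at least $c_1h^{2\nu}$, where $c_1>0$ depends only on the kernel \citep[Chapter 12]{wendland}. By \eqref{eq:ey}, every subspace of dimension less than $n/2$ is at squared distance more than $c_1h^{2\nu}/2$ from one of the $n$ features. \qed

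\subsection{Proof of Theorem~\ref{thm:loops}}

Let $\widehat R$ denote $R$ with the emulators in place of the models. The models and their emulators are bounded and continuous. Brouwer's theorem therefore gives zeros of $R(x,\cdot)$ and of $\widehat R(x,\cdot)$ for every $x$, so Assumption~\ref{a2} holds. By \eqref{eq:cert}, an emulated equilibrium that meets the tolerance has $|R(x,u)|\le B\eps$. Note also that $|R|^2=\sum_vr_v^2=m\sum_j\pi_{ij}r_j^2$.

(a) The hypothesis gives the error bound, and well-posedness with $K^2=mL^2K_0^2$. Proposition~\ref{prop:matern} gives $N_v(\delta)\asymp\delta^{-p_v/\nu_v}$. Apply Theorems~\ref{thm:main} and~\ref{thm:lower}(a).

(b) The set $\mathcal M$ is compact. Near each of its points $R$ is a $C^1$ submersion, hence a coordinate projection in suitable $C^1$ coordinates. Thus $\mathcal M$ is covered by finitely many Lipschitz images of $p$-dimensional cubes, and $M_{\mathcal M}(h)=O(h^{-p})$. Moreover, each equilibrium over $X$ has a neighbourhood on which
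\begin{equation}\label{eq:eb}
\dist((x,u),\mathcal M)\le C|R(x,u)| .
\end{equation}
Finitely many of these neighbourhoods cover the equilibria over $X$. On the rest of $X\times\R^D$, the function $|R|$ is bounded away from zero, by compactness and because $R(x,u)-u$ is bounded. We also have $\dist((x,u),\mathcal M)\le|R(x,u)|+O(1)$ on $X\times\R^D$. Hence \eqref{eq:eb} holds on all of $X\times\R^D$ with a larger $C$.

Assumption~\ref{a3} follows with $S_v=a_v(\mathcal M)$ and $K^2=mL^2C^2$. Proposition~\ref{prop:matern} and Theorem~\ref{thm:main} give the cost, and \eqref{eq:eb} gives the distance from $\mathcal M$.

(c) For $\tau\in[0,1]$, let $J_\tau$ be the Jacobian of $R$ at $\gamma(\tau)$, and let $J_\tau^+=J_\tau^\top(J_\tau J_\tau^\top)^{-1}$. Define $P_0y=(0,(\partial_uR(x_0,u_0))^{-1}y)$ and
\[
P_\tau=J_\tau^++(I-J_\tau^+J_\tau)P_0,\qquad \Theta_\tau(y)=\gamma(\tau)+P_\tau y\quad(y\in\R^D).
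\]
The two definitions of $P_0$ agree, $P_\tau$ is continuous in $\tau$, and $J_\tau P_\tau=I$. By uniform continuity of the Jacobian near the path, there is $\rho>0$ such that, for all $\tau$ and $|y|\le\rho$, the point $\Theta_\tau(y)$ lies over $X$ and $|R(\Theta_\tau(y))|\ge|y|/2$.

When the offline version stops, every zero of $\widehat R$ over $X$ has $|R|\le B\eps$. If $B\eps<\rho/2$, then $\widehat R\circ\Theta_\tau$ has no zero with $|y|=\rho$. Its Brouwer degree on the ball $\{|y|<\rho\}$ is therefore independent of $\tau$.

The map $\Theta_0$ sends this ball onto a neighbourhood of $u_0$ in $\{x_0\}\times\R^D$. Outside that neighbourhood $|R(x_0,\cdot)|$ is bounded away from zero, because $u_0$ is the only equilibrium. For small $\eps$, the neighbourhood thus contains all zeros of $\widehat R(x_0,\cdot)$. This map is a bounded continuous perturbation of the identity, so it has degree $1$ on large balls. By excision, the degree of $\widehat R\circ\Theta_0$ is $\pm1$.

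Consequently $\widehat R\circ\Theta_\tau$ has a zero $y$ in the ball for every $\tau$. This zero satisfies $|y|\le2B\eps$, so $\Theta_\tau(y)$ is an emulated equilibrium within $O(\eps)$ of $\gamma(\tau)$. \qed

\subsection{Proof of Theorem~\ref{thm:time}}

Emulated solutions are computed by forward recursion, so Assumption~\ref{a2} holds. For an admissible state, put $h_t=\dist(y_t,A)$ and
\[
b_t=|y_{t+1}-\Phi(y_t)|\le L_G\Big(\sum_vr_{v,t}^2\Big)^{1/2}.
\]
For $k\le\ell$ we have $|y_{t+k}-\Phi^k(y_t)|\le\lambda^\ell\sum_{s=t}^{t+k-1}b_s$. By \eqref{eq:attract},
\[
h_t\le\lambda^\ell\Big(h_0+\sum_{s<t}b_s\Big)\quad(t<\ell),\qquad
h_{t+\ell}\le\tfrac12h_t+\lambda^\ell\sum_{s=t}^{t+\ell-1}b_s .
\]
Iterating, and using $\lambda^\ell h_0\le\eps/(32L)$, gives
\begin{equation}\label{eq:orbit}
h_t\le\frac{\eps}{32L}+2\lambda^\ell\sum_{\tau=1}^t2^{-\tau/\ell}\,b_{t-\tau}.
\end{equation}

Let $A'=\{y\in Y:\dist(y,A)\le\eps/(32L)\}$ and $S_v=a_v(A')$. Since $Y$ is convex, $\dist(y_t,A')$ is at most the second term of \eqref{eq:orbit}. For a call $i$ at time $t\ge1$, the audit weights satisfy
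\[
\sum_{\tau=1}^t\tau^{-2}b_{t-\tau}^2\le2mL_G^2\sum_j\pi_{ij}r_j^2 .
\]
The Cauchy--Schwarz inequality now gives Assumption~\ref{a3} with
\[
K^2=8mL^2L_G^2\lambda^{2\ell}\sum_{\tau\ge1}\tau^24^{-\tau/\ell},
\]
which depends neither on the horizon nor on $\eps$. At time $0$ the inputs already lie in $S_v$.

Every point of $\phi_v(S_v)$ is within $\eps/32$ of $F_v=\phi_v(a_v(A))$. Hence $W_v(\eps)\le W_{F_v}(\eps/2)$, which is $O(\eps^{-p/\nu_v})$ by Proposition~\ref{prop:matern}. Theorem~\ref{thm:main} gives the cost. A returned trajectory has $b_t\le L_GB\eps$ by \eqref{eq:cert}, and so $h_t=O(\eps)$ by \eqref{eq:orbit}.

In a one-step request all inputs are given, so the system is well posed with $K=0$ on the one-step requests from $A$. Theorem~\ref{thm:lower}(a) gives $n_v\ge N_{F_v}(2\eps)$, and Proposition~\ref{prop:matern} completes the proof. \qed

\section{Proof of Theorem~\ref{thm:prior}}\label{app:prior}

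Let $\kappa=\sup_{\Omega_v}\|\phi_v\|$. Choose $\eta>0$ with $7\eta^2K_0^2D/\alpha\le1/2$, and take $V$ from Lemma~\ref{lem:compact}. Put
\[
M'=M+\big(1+\max\{0,\log_2(48\kappa/\eps)\}\big)\dim V,\qquad n=\lfloor14M'\rfloor+1 .
\]
We use the notation \eqref{eq:e}. The inputs at step $t$ depend on the models only through earlier runs. Given those runs and the past random choices, each $e_{t,j}^2$ is either zero or chi-squared with at most $D$ degrees of freedom. Let $\Sigma$ be the sum of $\bar e_t^{\,2}$ over the first $n$ primary runs of $f_v$, or over all of them if there are fewer. Whether step $t$ contributes to $\Sigma$ is known before its runs are made, so $\E\Sigma\le nD$. By Markov's inequality, $\Sigma\le nD/\alpha$ with probability at least $1-\alpha$.

On this event, suppose that $S_v$ is as in the statement and that $n$ primary runs of $f_v$ occur. Define
\[
F=\{\phi_v(w)+y:\ w\in S_v,\ y\in V,\ \|y\|\le2\kappa\}.
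\]
We have $N_F(\delta)\le N_v(\delta)+\dim V$, and $N_F(\delta)=0$ for $\delta\ge3\kappa$. Hence $W_F(\eps)\le M'$. The projection of a difference of two features onto $V$ has norm at most $2\kappa$, so Lemma~\ref{lem:compact} gives $\dist(\phi_v(w),F)\le\eta\dist(w,S_v)$ for all $w\in\Omega_v$. At each of the $n$ primary runs, therefore,
\[
\dist(\phi_v(w_{i_t}),F)^2\le\eta^2K_0^2s_t^2\,\bar e_t^{\,2}.
\]
Lemma~\ref{lem:volume} now gives $n\le7M'+7\eta^2K_0^2\Sigma\le7M'+n/2$, which contradicts $n>14M'$. Thus there are at most $14M'\le14M+C\log(1/\eps)$ primary runs of $f_v$. \qed

\end{document}
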